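# A short proof of Lusztig's character formula, with $p$ as the imaginary root

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short algebraic proof of Fiebig's theorem: Lusztig's conjecture holds for quantum groups, its multiplicity one case holds for all $p>h$, and it holds for all $p$ above an explicit bound, which we improve. We deform Verma modules over $\mathbb Z_p[[\xi_1,\dots,\xi_n]]$ and let $p$ play the role of the imaginary root. The positive real affine roots become distinct primes, and Soergel's classical argument for category $\mathcal O$ then applies directly.

## 1. Introduction

Let $\Phi$ be an irreducible reduced root system, with simple roots $\alpha_i$, weight lattice $X$, Weyl group $W$, longest element $w_0$, Coxeter number $h$ and half-sum of positive roots $\rho$. We treat two cases together.

* **Modular case.** $l=p>h$ is prime, and $\mathbf u$ is the restricted enveloping algebra of type $\Phi$.
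* **Quantum case.** $l\ge h$ is odd, and prime to $3$ in type $G_2$, and $\mathbf u$ is the small quantum group at a primitive $l$-th root of unity $\zeta$.

Let $Z(\mu)$, $L(\mu)$ and $Q(\mu)$ be the $X$-graded baby Verma module, its simple quotient and its projective cover. The $L(\mu)$ are absolutely simple, so we may take the ground field $k$ to be $\mathbb F_p$, respectively $\mathbb C$.

The affine Weyl group $\mathcal W=W\ltimes\mathbb Z\Phi$ is generated by the reflections $s_{\beta,n}$ in the hyperplanes $\langle\,\cdot\,,\beta^\vee\rangle=n$. Write $|x|$ for length, and put $x\cdot\mu=l\,x((\mu+\rho)/l)-\rho$. Fix $\lambda\in X$ with $(\lambda+\rho)/l$ in the open fundamental alcove $\mathfrak a$, for example $\lambda=0$. Let $h_{x,y}$ be the Kazhdan–Lusztig polynomials and $p_{x,y}$ the periodic polynomials, normalised as in [S2]. Lusztig's conjecture, in the form used in [F1], is

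$$[Z(x\cdot\lambda):L(y\cdot\lambda)]=p_{w_0x,w_0y}(1)\qquad(x,y\in\mathcal W).\tag{$*$}$$

Let $\mathcal W^-$ be the set of $y$ such that $y\mathfrak a$ lies in the box $-1<\langle\,\cdot\,,\alpha_i^\vee\rangle<0$. Let $\hat w_0$ be its largest element in the Bruhat order. Choose a reduced word for $\hat w_0$, of length $m$. Let $r$ be the largest number of its subexpressions having the same product. Let $D$ be the largest height of an affine root labelling an edge of the Bruhat graph on $\{x\le\hat w_0\}$.

**Theorem.**

1. In the quantum case, $(*)$ holds.
2. In the modular case, one side of $(*)$ equals $1$ if and only if the other does.
3. In the modular case, $(*)$ holds whenever $p>(r!)^2D^{2mr}$.

This contains Theorem 1.1 of [F1]. The bound $U(\hat w_0)$ there is the minimum, over reduced words, of $r!\,(r!\,(r-1)!\,D^{m+2d})^r$ for a certain integer $d$. We check at the end that $d\ge m$, so our bound is never larger.

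### Earlier work

Part (1) was first obtained from [KL] and [KT], and again in [ABG]. Andersen, Jantzen and Soergel [AJS] deduced $(*)$ for unspecified large $p$. Fiebig's proof [F1] rests on the main equivalence of the monograph [AJS], and for (2) and (3) on two further papers [F2, F3].

Later approaches to the modular formula use localisation [BM], Koszul duality [AMRW], geometric Satake and Smith theory [RW], Harish-Chandra bimodules and the regular centraliser [BR], or again [AJS], as in [Ab2]. Williamson [Wi] showed that no bound linear in $h$ suffices.

The closest work to ours concerns the mixed quantum group. The quantum case of §2 is due in substance to Situ [Si], and that of §3 to Losev [Lo]; see also Vu [Vu]. The strategy goes back to Jantzen's deformations and to Soergel [S1]. The Whittaker description of Soergel's functor is Backelin's [Ba], and its quantum twist is Sevostyanov's [Se].

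### What is new

* The deformation over $\mathbb Z_p$, with $p$ as imaginary root, lets one argument serve both cases. Every computation in codimension one involves at most two Verma modules. To my knowledge this route to the modular theorem is new.
* Compatibility with translation functors and full faithfulness are each proved by a short induction over alcoves. We need no description of the centre of the algebra, and none of the structure constants of [AJS].
* The reverse inequality for multiplicities, which [F1] takes from [AJS], comes from one lemma on the Steinberg module.
* Two determinant arguments replace [F2] and [F3], and give the smaller bound.

We quote the Shapovalov determinant and standard facts on translation functors, Steinberg modules, Kazhdan–Lusztig polynomials and Soergel bimodules. Each is stated where it is used. The one deep input is Soergel's conjecture in characteristic zero, which [F1] also uses, in the form of the decomposition theorem. No result of [AJS], [F1–F3], [Lo] or [Si] is used.

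### A reduction

Translating both weights by $l\gamma$, with $\gamma\in X$, changes neither side of $(*)$. It only replaces $\lambda$ by another admissible choice. So **we assume $y\in\mathcal W^-$**. Then, by Lusztig [L1, §5],

$$p_{w_0x,w_0y}(1)=h_{x,y}(1).$$

We also record a convexity property: for $\tau\in\mathfrak a$,

$$x\le y\ \Longrightarrow\ x(\tau)\in\operatorname{conv}\big(Wy(\tau)\big).\tag{1.1}$$

Indeed, if $s_{\beta,n}z<z$, then the hyperplane of $s_{\beta,n}$ separates $z\mathfrak a$ from $\mathfrak a$. So $s_{\beta,n}z(\tau)$ lies on the segment from $z(\tau)$ to $s_{\beta,0}z(\tau)$, and (1.1) follows by induction. As $y(\tau)$ is antidominant, $y\cdot\lambda$ is the lowest of the weights $x\cdot\lambda$ with $x\le y$.

## 2. Deformed Verma modules

We use the following rings and elements.

| | $\Lambda$ | $\mathcal O$ | uniformiser | $q$ |
|---|---|---|---|---|
| modular | $\mathbb Z_p$ | $\mathbb Z_p$ | $\varpi=p$ | $1$ |
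| quantum | $\mathbb C$ | $\mathbb C[[\varpi]]$ | $\varpi$ | $\zeta e^{\varpi/l}$ |

Put $\mathbb K=\operatorname{Frac}\mathcal O$. A ring written as a subscript denotes base change.

Let $\xi_\beta=\langle\,\cdot\,,\beta^\vee\rangle$ and $\xi_i=\xi_{\alpha_i}$, and let $\delta$ be the constant function $1$. These span a $\mathcal W$-stable lattice of affine functions. Let $S=\Lambda[\xi_1,\dots,\xi_n,\delta]$ be its symmetric algebra, with generators in degree $1$. The reflection $t=s_{\beta,n}$ has positive affine root $a_t=\pm(\xi_\beta-n\delta)$. Put

$$A=\mathcal O[[\xi_1,\dots,\xi_n]],\qquad \mathcal Q=\operatorname{Frac}A,$$

and map $S\to A$ by $\delta\mapsto\varpi$. Then **$A$ is a complete regular local ring in which the $a_t$ generate pairwise distinct prime ideals.**

Let $U$ be the Kostant, respectively Lusztig, divided power form over $\mathcal O$, with the conventions of [J2]. A *lattice* is a $U$-module with weight decomposition that is free of finite rank over $\mathcal O$.

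Let $U^+$ be the positive part of $U$, with divided powers. Let $U^-$ be generated by the $F_i$ *without* divided powers. It has a PBW basis of ordinary monomials, and $U^-_k$ is a domain (see [DK] in the quantum case). Together with the Cartan generators $H_i$, respectively $K_i^{\pm1}$, these generate the *mixed* Hopf algebra $U^{\rm mix}=U^-\otimes U^0\otimes U^+$.

For a local $A$-algebra $R$, a *module over $R$* is an $X$-graded $U^{\rm mix}\otimes R$-module on whose degree $\mu$ part

$$H_i=\langle\mu,\alpha_i^\vee\rangle-\xi_i,\qquad\text{respectively}\qquad K_i=q^{(\alpha_i,\mu)}e^{-(\alpha_i,\alpha_i)\xi_i/2}.$$

Let $M_R(\mu)$ be the Verma module, with generator $1_\mu$, and write $M(\mu)=M_A(\mu)$. A module is *flagged* if it has a finite filtration by Verma modules, or equivalently if it is graded free of finite rank over $U^-\otimes R$. Flagged modules are closed under direct summands and under $V\otimes-$ for lattices $V$.

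Let $\nabla_R(\mu)$ be the graded module coinduced from $U^-U^0$. The canonical map $M_R(\mu)\to\nabla_R(\mu)$ has, in degree $\nu$, determinant

$$\text{unit}\cdot\prod_{t\,:\ t\cdot\mu<\mu}a_t^{\ \operatorname{rk}M(t\cdot\mu)_\nu}.\tag{2.1}$$

This is the Shapovalov determinant ([J3]; [DK, Prop. 1.9]), read as follows. For ordinary PBW monomials, the usual formula has factors $[c]_\beta\,[\langle\mu+\rho,\beta^\vee\rangle-c]_\beta$, for $\beta>0$ and $c\ge1$, with exponent $\operatorname{rk}M(\mu-c\beta)_\nu$. Using divided powers in $U^+$ removes exactly the factors $[c]_\beta$. After deformation, the other factor is a unit unless $\langle\mu+\rho,\beta^\vee\rangle-c=nl$ for an integer $n$. In that case it is a unit times $a_t$, where $t=s_{\beta,n}$ and $t\cdot\mu=\mu-c\beta$.

**Lemma 1.** Let $\mathfrak p\subset A$ be a prime of height at most $1$, let $R=A_{\mathfrak p}$, and let $\kappa$ be its residue field.

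(a) Suppose $\mathfrak p=(a_t)$ and $t\cdot\mu<\mu$. Then $M_\kappa(\mu)$ has exactly one proper nonzero submodule, the simple module $M_\kappa(t\cdot\mu)$. The group $\operatorname{Ext}^1(M_R(\nu),M_R(\mu))$ is $\kappa$ for $\nu=t\cdot\mu$ and is zero otherwise.

(b) In all other cases $M_\kappa(\mu)$ is simple and $\operatorname{Ext}^1(M_R(\nu),M_R(\mu))=0$ for all $\nu$.

*Proof.* As usual, $\operatorname{Hom}(M_R(\nu),\nabla_R(\mu))=0$ for $\nu\ne\mu$, and over a field the image of $M\to\nabla$ is simple. Also $\operatorname{Ext}^1(M_R(\nu),\nabla_R(\mu))=0$: if $\nu\not<\mu$, lift $1_\nu$; if $\nu<\mu$, project onto the top weight space and coinduce. In case (b), formula (2.1) gives $M_R(\mu)=\nabla_R(\mu)$, which proves (b).

In case (a), $M_\kappa(t\cdot\mu)$ is simple by (b). Let $C=\nabla_R(\mu)/M_R(\mu)$. By (2.1), the weight spaces of $C$ have the same lengths as those of $M_\kappa(t\cdot\mu)$. The top weight space gives a nonzero map $M_\kappa(t\cdot\mu)\to C$, which is therefore an isomorphism. The long exact sequence now computes $\operatorname{Ext}^1$. The unique maximal submodule of $M_\kappa(\mu)$ is $\operatorname{Tor}_1^R(C,\kappa)\cong C$. ∎

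In particular, for a flagged module $N$ over $A$, the module $N_{\mathcal Q}$ is a direct sum of simple Verma modules. Let $e_\mu$ be its isotypic projectors.

**Corollary 2.** If $z_\mu\in A$ and $z_\mu\equiv z_{t\cdot\mu}\pmod{a_t}$ for all $\mu$ and $t$, then $\sum z_\mu e_\mu$ preserves $N$.

*Proof.* The weight spaces of $N$ are free over the normal domain $A$. So it suffices to treat $N_{\mathfrak p}$ for $\mathfrak p$ of height one. If $\mathfrak p$ is none of the $(a_t)$, then $N_{\mathfrak p}$ is a direct sum of Verma modules.

If $\mathfrak p=(a_t)$, then $N_{\mathfrak p}$ splits according to the orbits of $t$. The summand for an orbit $t\cdot\mu<\mu$ is an extension of copies of $M_R(t\cdot\mu)$ by copies of $M_R(\mu)$. Its class is killed by $a_t$, so $a_te_{t\cdot\mu}$ preserves it. ∎

Thus flagged modules split into *blocks*, indexed by the $\mathcal W$-orbits in $X$. The block of $\mu$ carries a natural right action of $S^{\operatorname{Stab}\mu}$, in which $f$ acts on $M(x\cdot\mu)$ by $x(f)$.

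Let $(\mu+\rho)/l\in\overline{\mathfrak a}$, and let $V$ be a lattice in the simple $U_{\mathbb K}$-module with extreme weight $\mu-\lambda$. Tensoring with $V$ or $V^*$ and projecting to a block gives exact biadjoint functors $T_\lambda^\mu$ and $T^\lambda_\mu$. Standard alcove geometry [J1, II.6.3 and II.7.7], valid for all odd $l\ge h$, gives the following.

* $T_\lambda^\mu M(x\cdot\lambda)\cong M(x\cdot\mu)$.
* $T_\mu^\lambda M(x\cdot\mu)$ has the factors $M(xw\cdot\lambda)$, $w\in\operatorname{Stab}\mu$, once each.
* For each simple reflection $s\in\mathcal W$ there is such a $\mu$ with stabiliser $\{1,s\}$. For this $\mu$ we put $\Theta_s=T_\mu^\lambda T_\lambda^\mu$.

By Lemma 1, different blocks have no common composition factor over $\kappa$. So there are no maps between them after base change to $\kappa$ or to $A/\mathfrak p$, for $\mathfrak p$ of height at most $1$. The translation functors therefore also act on morphisms over these rings.

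## 3. The Whittaker functor

Let $b$ be the rational bilinear form with $b(\alpha_i,\alpha_j)=(\alpha_i,\alpha_j)$ for $i<j$, and $0$ otherwise. Fix $\log\zeta$, so that rational powers of $q$ are defined. Put

$$\mathbb VN=N\big/\operatorname{span}\{F_in-q^{b(\alpha_i,\mu)}n\ :\ n\in N_\mu\}.$$

This is a right exact functor on graded $U^-\otimes R$-modules. It commutes with base change. It is exact on flagged modules, since their exact sequences split over $U^-\otimes R$.

The module $\mathbb VM_R(\mu)$ is free of rank one on $1_\mu$. Clearly $1_\mu$ spans it. For freeness, let $F_i$ act on symbols $\psi_\nu$ by $F_i\psi_\nu=q^{b(\alpha_i,\nu)}\psi_{\nu-\alpha_i}$. For $i\ne j$ these operators satisfy $F_iF_j=q^{\pm(\alpha_i,\alpha_j)}F_jF_i$, and hence the Serre relations. The map $u1_\mu\mapsto u\psi_\mu$, followed by $\psi_\nu\mapsto1$, is then a linear form on $\mathbb VM_R(\mu)$ with value $1$ on $1_\mu$.

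**Lemma 3.** Let $T=T_\lambda^\mu$. On flagged modules in the block of $\lambda$ there is a natural $S^{\operatorname{Stab}\mu}$-linear isomorphism $\eta:\mathbb V\to\mathbb VT$. It is also natural for morphisms over $\kappa$ and $A/\mathfrak p$.

*Proof.* Let $v_-$ generate the lowest weight space of $V$, of weight $\nu$. Then $F_i(v_-\otimes n)=v_-\otimes F_in$. So the map $n\mapsto q^{b(\gamma,\nu)}v_-\otimes n$, for $n\in N_\gamma$, followed by the block projection, induces a natural map $\eta$. Naturality over $\mathcal Q$ shows that $\eta$ is $S^{\operatorname{Stab}\mu}$-linear.

By exactness, it suffices to show that its value $\eta_x$ on $M(x\cdot\lambda)$ is invertible. Choose $w\in W$ with $w(\mu-\lambda)=\nu$. The Verma flag of $V\otimes M(w\cdot\lambda)$ ends with the quotient $M(w\cdot\mu)$, generated by $v_-\otimes1_{w\cdot\lambda}$. So $\eta_w$ is invertible.

Now let $t=s_{\alpha_i,n}$ with $\alpha_i$ *simple*, and suppose $tx\cdot\lambda=x\cdot\lambda-c\alpha_i$ with $c>0$. Over $R=A/(a_t)$, the singular vector $F_i^c1_{x\cdot\lambda}$ defines a map

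$$\iota:M_R(tx\cdot\lambda)\to M_R(x\cdot\lambda).$$

It is injective modulo the maximal ideal. Hence so is $T\iota$, which is a summand of $1\otimes\iota$. Since $x\cdot\mu-tx\cdot\mu\in\mathbb Z\alpha_i$, the map $T\iota$ sends the generator to a unit times some $F_i^{c'}1_{x\cdot\mu}$.

So $\mathbb V\iota$ and $\mathbb VT\iota$ are both isomorphisms. As $A$ is local, $\eta_x$ is invertible if and only if $\eta_{tx}$ is. The reflections $s_{\alpha_i,n}$ generate $\mathcal W$, which proves the lemma. ∎

**Proposition 4.** The functor $\mathbb V$, from flagged modules over $A$ in the block of $\lambda$ to $(A,S)$-bimodules, is fully faithful.

*Proof. Step 1.* Let $\mathfrak p=(a_t)$ and $tx\cdot\lambda<x\cdot\lambda$. Let $\iota_x:M_\kappa(tx\cdot\lambda)\to M_\kappa(x\cdot\lambda)$ be the inclusion of Lemma 1. We claim that $\mathbb V\iota_x$ is invertible.

Let $T$ be translation to the wall of a simple reflection $s$. If $xs=tx$, then $T\iota_x$ is an injective endomorphism of a Verma module over a field. It is therefore invertible, and Lemma 3 gives the claim.

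Otherwise $x\mathfrak a$ and $xs\mathfrak a$ lie on the same side of the hyperplane of $t$. Then $T\iota_x$ and $T\iota_{xs}$ are injections between the same two Verma modules, so they are proportional by Lemma 1. By Lemma 3 the claims for $x$ and $xs$ are equivalent. Walking along a gallery to the hyperplane of $t$ proves the claim.

*Step 2.* Let $\mathfrak p$ be any prime of height one. We show that $\mathbb V$ is faithful on flagged modules of the block over $\kappa$.

Each simple module in the block is a Verma module or the cokernel of some $\iota_x$. By Step 1, the first left derived functor of $\mathbb V$ vanishes on both kinds. So $\mathbb V$ is exact on modules of finite length in the block. A nonzero submodule $I$ of a flagged module has a nonzero submodule of some Verma module as a subquotient. So $I$ has a simple Verma module as a composition factor, and $\mathbb VI\ne0$. Apply this to the image of a nonzero map.

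*Step 3.* The bimodules $\mathbb VM_{\mathcal Q}(x\cdot\lambda)$ are one-dimensional and pairwise non-isomorphic. So every bimodule map $\mathbb VN\to\mathbb VN'$ comes from a unique $f:N_{\mathcal Q}\to N'_{\mathcal Q}$.

Suppose $f$ had a pole of order $j>0$ at a height one prime with uniformiser $\pi$. Then $\pi^jf$ would reduce to a nonzero map over $\kappa$ killed by $\mathbb V$, contrary to Step 2. So $f$ has no poles, and $f(N)\subset N'$. ∎

**Proposition 5.** For flagged $N$ in the block of $\lambda$ we have $\mathbb V\Theta_sN\cong\mathbb VN\otimes_{S^s}S$.

*Proof.* Write $\Theta_s=T'T$, with wall weight $\mu$. For $N'$ in the block of $\mu$, the unit of adjunction and Lemma 3 give a map $\mathbb VN'\to\mathbb VTT'N'\cong\mathbb VT'N'$. It extends to a natural map

$$\mathbb VN'\otimes_{S^s}S\longrightarrow\mathbb VT'N'.\tag{3.1}$$

By Lemma 3 it suffices to show that (3.1) is bijective. By exactness we may take $N'=M(x\cdot\mu)$, where $x\cdot\lambda>xs\cdot\lambda$. Put $P=T'N'$ and $t=xsx^{-1}$. Since $TP\cong N'\oplus N'$, we have

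$$\operatorname{End}P\cong\operatorname{Hom}(N',TP)\cong\mathbb VTP\cong\mathbb VP.$$

This identifies (3.1) with the action map $A\otimes_{S^s}S\to\operatorname{End}P$, where $S^s$ acts on $A$ through $x$.

Embed $\operatorname{End}P$ in $A\times A$ by its action on the two Verma factors. The basis $1,a_s$ of $S$ over $S^s$ maps to $(1,1)$ and $\pm(a_t,-a_t)$. So the action map is injective, and its image consists of all pairs congruent modulo $a_t$.

If $\operatorname{End}P$ were larger, it would contain $(c,0)$ with $c\notin(a_t)$, and $P$ would split at $\mathfrak p=(a_t)$. By Lemma 1, $\operatorname{Hom}(P_\kappa,M_\kappa(x\cdot\lambda))$ would then have dimension $2$. But by adjunction it is $\operatorname{End}M_\kappa(x\cdot\mu)=\kappa$. ∎

For a word $\mathbf s=(s_1,\dots,s_m)$ put $BS(\mathbf s)=S\otimes_{S^{s_1}}\cdots\otimes_{S^{s_m}}S$. We have shown that

$$\mathbb V\big(\Theta_{s_m}\cdots\Theta_{s_1}M(\lambda)\big)\cong A\otimes_SBS(\mathbf s),\tag{3.2}$$

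and that $\mathbb V$ identifies the endomorphism rings of these two objects.

## 4. Return to $\mathbf u$, and proof of (1)

### Facts on Soergel bimodules

For a subexpression $\mathbf e\in\{0,1\}^m$ put $x_j(\mathbf e)=s_1^{e_1}\cdots s_j^{e_j}$. We regard $BS(\mathbf s)$ as a ring of $S$-valued functions on subexpressions, by

$$(f_0\otimes\dots\otimes f_m)(\mathbf e)=\prod_jx_j(\mathbf e)(f_j).$$

For a graded direct summand $B$, the *stalk* $B^x$ is the module of restrictions of its elements to $\{\mathbf e:x_m(\mathbf e)=x\}$. We use the following facts, with coefficients $\mathbb Z_p$, $\mathbb Q_p$ or $\mathbb C$.

* **(S1)** If $\mathbf s$ is a reduced word for $x$, exactly one indecomposable summand in a graded decomposition of $BS(\mathbf s)$ has nonzero stalk at $x$. Up to isomorphism it is independent of $\mathbf s$; call it $B(x)$. Every indecomposable summand of any $BS(\mathbf s)$ is a shift of some $B(z)$.
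* **(S2)** The stalks $B^x$ are graded free. Every linear form $B^x\to S=B(x)^x$ is induced by a bimodule map $B\to B(x)$.
* **(S3)** Over a field of characteristic zero, $\operatorname{rk}B(y)^x=h_{x,y}(1)$.

Facts (S1) and (S2) are Soergel's classification and Libedinsky's light leaves [Li]; see [Ab1, §§3–4] for these coefficients. The hypothesis there holds because the coroots of a finite dihedral parabolic subgroup are pairwise independent modulo $p>h$. The morphisms there are ordinary bimodule maps because $\mathcal W$ acts faithfully on $S$.

Fact (S3) is Soergel's conjecture [Hä, EW]. It is usually stated with one more polynomial variable. Adjoining that variable extends scalars on all Hom spaces and does not change graded decompositions.

### Facts on finite-dimensional modules

Let $\mathrm{St}$ be the lattice generated by a highest weight vector of the simple $U_{\mathbb K}$-module of highest weight $\sigma=(l-1)\rho$.

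* **(R1)** We have $(Q(\mu):Z(\nu))=[Z(\nu):L(\mu)]$. The module $\mathrm{St}_k=Z(\sigma)$ is simple and projective over $\mathbf u$ ([J1, II.9–11], [APW]).
* **(R2)** In the quantum case, $\mathrm{St}_k$ is projective among finite-dimensional $U_k$-modules [APW, Ne]. Each indecomposable projective $U_k$-module $P$ restricts to $\bigoplus_\gamma Q(\mu_0+l\gamma)$. Here $\mu_0$ is restricted, and $\gamma$ runs over the weights of a finite-dimensional simple module for the complex Lie algebra. (This follows from the tensor product theorem and complete reducibility of the Lie algebra modules $\operatorname{Hom}_{\mathbf u}(P,L(\mu))$.)

### The modules $P_y$

Since $y\mathfrak a$ is antidominant, $y$ has a reduced word beginning with one for $w_0$. Endomorphism rings of flagged modules are finite over the complete local ring $A$, so Krull–Schmidt holds. For this word, let $P_y$ be the indecomposable summand of $\Theta_{s_m}\cdots\Theta_{s_1}M(\lambda)$ containing the factor $M(y\cdot\lambda)$. By (3.2), $\mathbb VP_y$ is a summand of $A\otimes_SB(y)$. Hence

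$$(P_y:M(x\cdot\lambda))\le\operatorname{rk}B(y)^x,\quad\text{with equality in the quantum case.}\tag{4.1}$$

For the equality, note that in the quantum case $A$ is the completion of $S$, so $\operatorname{End}(A\otimes B(y))=A\otimes\operatorname{End}B(y)$. Modulo the maximal ideal of $A$, this is a finite-dimensional graded algebra whose degree zero part is local. It is therefore local, and $A\otimes B(y)$ is indecomposable.

Write $M=M(-\rho)$.

**Lemma 6.** $P_y$ is a direct summand of $V\otimes M$ for some lattice $V$.

*Proof.* By the choice of word, it suffices to treat $y=w_0$. Put $P=T_{-\rho}^\lambda M$. Consider flagged modules all of whose factors are of the form $M(w\cdot\lambda)$ with $w\in W$.

On these, $\operatorname{Hom}(P_{w_0},-)$ and $\operatorname{Hom}(P,-)$ are exact. Indeed, by adjunction this reduces to exactness of $\operatorname{Hom}(M(\lambda),-)$ on such modules and of $\operatorname{Hom}(M,-)$ on sums of copies of $M$. Both functors just take a top weight space.

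Both $P_{w_0}$ and $P$ surject, with flagged kernel, onto their lowest factor $M(w_0\cdot\lambda)$. So there are maps $P_{w_0}\to P\to P_{w_0}$ compatible with these surjections. The composite is invertible because $\operatorname{End}P_{w_0}$ is local. ∎

Specialise along $A\to\mathbb K$, $\xi_i\mapsto-\varpi$, and raise all degrees by $l\rho$. Then $M$ becomes the ordinary Verma module of highest weight $\sigma$. By adjunction, the largest finite-dimensional quotient of $V\otimes M_{\mathbb K}$ is $V\otimes\mathrm{St}_{\mathbb K}$. The image of $V\otimes M$ in it is $V\otimes\mathrm{St}$, by (R1) and Nakayama's lemma.

For a summand $N$ of $V\otimes M$, let $\Gamma N$ be its image in the largest finite-dimensional quotient of $N_{\mathbb K}$. Then $\Gamma$ is an additive functor to lattices, and it commutes with tensoring by lattices. Moreover

$$\operatorname{ch}\Gamma N=\sum_\mu(N:M(\mu))\operatorname{ch}Z(\mu+l\rho).\tag{4.2}$$

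Indeed, the natural surjection $\mathbf u^-\otimes_{U^-_k}N_k\to(\Gamma N)_k$ is bijective for $N=V\otimes M$ by dimension. So it is bijective for all summands.

The module $(\Gamma P_y)_k$ is a summand of $V\otimes\mathrm{St}_k$, so it is projective over $\mathbf u$. By (4.2) and (1.1), its lowest baby Verma factor is $Z(y\cdot\lambda+l\rho)$. So $Q(y\cdot\lambda+l\rho)$ is a summand of it. Now (R1) and (4.1) give, in both cases,

$$[Z(x\cdot\lambda):L(y\cdot\lambda)]\le\operatorname{rk}B(y)^x.\tag{4.3}$$

**Lemma 7.** In the quantum case $\Gamma$ is full.

*Proof.* First, $\mathrm{St}$ is projective among weight modules for $U$ that are finite over $\mathcal O$. An extension of $\mathrm{St}$ by a module killed by $\varpi$ is pulled back from an extension of $\mathrm{St}_k$, so it splits by (R2). One then passes to the limit over powers of $\varpi$. It follows that $E=\operatorname{End}_{\mathcal O}\mathrm{St}=\mathrm{St}\otimes\mathrm{St}^*$, with the adjoint action, is also projective.

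A morphism $\varphi:V\otimes M\to M$ gives $\Gamma\varphi:V\otimes\mathrm{St}\to\mathrm{St}$, or equivalently a $U$-map $c_\varphi:V\to E$. By adjunction, it suffices to show that every $U$-map from a lattice to $E$ is of this form.

Let $E'\subset E$ be the sum of the images of all the $c_\varphi$. It is a $U$-submodule. It is also a subalgebra, because we can form $\varphi\circ(1\otimes\varphi')$. We claim that $E'=E$.

Let $V$ be a lattice in a simple module of highest weight $\omega\in\mathbb Z\Phi$, and let $v_+$ generate $V_\omega$. The quasi-$R$-matrix has its components in $U^-\otimes U^+$ [J2, 8.30]. The Cartan part of the braiding acts on $V_\nu\otimes M$ by $1\otimes K_\nu^{-1}$. So the double braiding is an endomorphism of $V\otimes M$. It sends $v_+\otimes n$ to $v_+\otimes K_\omega^{-2}n$, plus terms of lower weight in $V$. The corresponding map $V^*\otimes V\otimes M\to M$ shows that $K_\omega^{-2}\in E'$.

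On $\mathrm{St}_k$ we have $K_i^l=1$ with $l$ odd, and the dominant $\omega$ generate $\mathbb Z\Phi$. So the image of $E'$ in $E_k$ contains every $K_i^{\pm1}$. It also contains $\operatorname{ad}(E_i)K_i$ and $\operatorname{ad}(F_i)K_i$, which are nonzero multiples of $E_iK_i$ and $F_iK_i^2$. Thus it contains the image of $\mathbf u$, which is all of $E_k$ since $\mathrm{St}_k$ is simple. By Nakayama's lemma $E'=E$.

Taking a direct sum, we find one $\varphi$ with $c_\varphi:V\to E$ surjective. This surjection splits because $E$ is projective. So every $U$-map $V'\to E$ has the form $c_\varphi\circ g=c_{\varphi\circ(g\otimes1)}$. ∎

**Proof of (1).** Both maps in

$$\operatorname{End}P_y\to\operatorname{End}_U\Gamma P_y\to\operatorname{End}_{U_k}(\Gamma P_y)_k$$

are onto, the first by Lemma 7 and the second because $\Gamma P_y$ is projective. So $(\Gamma P_y)_k$ is an indecomposable projective $U_k$-module.

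Its lowest baby Verma factor has the *restricted* weight $y\cdot\lambda+l\rho$. So the lowest $\gamma$ in (R2) is $0$, and $(\Gamma P_y)_k=Q(y\cdot\lambda+l\rho)$. By (4.1) and (4.2), equality holds in (4.3). Fact (S3) finishes the proof. ∎

Now take $l=p$. A $\mathbb Z[\zeta]$-lattice in a simple quantum module reduces to a module for the restricted enveloping algebra with the same highest weight [L2]. Baby Verma modules have the same characters in both cases. So the modular multiplicities are at least the quantum ones. Together with (1) and (4.3), this gives, in the modular case,

$$h_{x,y}(1)\ \le\ [Z(x\cdot\lambda):L(y\cdot\lambda)]\ \le\ \operatorname{rk}B(y)^x,\tag{4.4}$$

where $B(y)$ is taken over $\mathbb Z_p$.

## 5. Two determinant arguments

Let $\mathbf s$ be a reduced word for $y$, of length $m$. We work over $\mathbb Z_p$ or $\mathbb Q_p$, and $\mathfrak m$ denotes the graded maximal ideal of $S$. A *label* is a root $a_t$ such that $z\le y$ and $tz\le y$ for some $z$.

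For $J\subset\{1,\dots,m\}$ put $f_J(\mathbf e)=\prod_{j\in J}x_j(\mathbf e)(a_{s_j})$. These functions form a basis of $BS(\mathbf s)$, and their values are products of labels, up to sign. Put $\varepsilon=f_{\{1,\dots,m\}}$ and

$$\langle f,g\rangle=\sum_{\mathbf e}\frac{f(\mathbf e)g(\mathbf e)}{\varepsilon(\mathbf e)}.$$

Summing over $e_m,e_{m-1},\dots$ in turn shows that $\langle f_J,f_{J'}\rangle$ is $2^m$ if $J$ and $J'$ are complementary, and $0$ otherwise. So the form is perfect.

It is also perfect on $B(y)$. Indeed, $B(y)^*$ is a shift of $B(y)$ by (S1). The map $B(y)\to B(y)^*$ is bijective on the stalk at $y$, and hence bijective by indecomposability. Note also that $1\in B(y)$, since $1$ spans degree zero and has nonzero restriction to $y$.

Let $B$ be a graded summand on which the form is perfect. The terms with $x_m(\mathbf e)=x$ define a form $\langle\ ,\ \rangle_x$ on $B^x$, with values in rational functions. Let $G$ be its Gram matrix in a homogeneous basis. For a reduced word of $x$ itself we have $\langle1,1\rangle_x=1/\pi_x$, where $\pi_x=\pm\prod_{tx<x}a_t$. Put

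$$C_x(B)=(\pi_xG)^{-1}.$$

The next lemma is the usual description of multiplicities by intersection forms; compare [JMW].

**Lemma 8.** The matrix $C_x(B)$ has entries in $S$. Its rank modulo $\mathfrak m$ is the number of summands of $B$ that are shifts of $B(x)$. Its determinant becomes a unit when the labels are inverted.

*Proof.* Once the labels are inverted, $BS(\mathbf s)$ consists of all functions. Then $B$ is the orthogonal sum of its stalks, which gives the last assertion.

By (S2), lift the coordinate functions of $B^x$ to homogeneous maps $\varphi_i:B\to B(x)$, and let $\varphi_j^*$ be their adjoints. Then $\varphi_i\varphi_j^*$ acts on $B(x)^x=S$ by the $(i,j)$ entry of $(\pi_xG)^{-1}$. So the entries lie in $S$.

An endomorphism of a sum of shifts of $B(x)$ of degree zero is invertible if it is so on the stalk at $x$. So an invertible minor of size $j$ splits off $j$ shifts of $B(x)$. Conversely, given $j$ such summands, their inclusions and projections are, on stalks at $x$, linear combinations of the $\varphi_i^*$ and the $\varphi_i$. So the identity matrix of size $j$ factors through $C_x(B)$. ∎

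### Proof of (2)

If the modular multiplicity is $1$, then $x\le y$ by (4.4). So $h_{x,y}(1)\ge1$, and (4.4) forces $h_{x,y}(1)=1$.

For the converse, put $B=B(y)$ over $\mathbb Z_p$. By (4.4) it suffices to show that $h_{x,y}(1)=1$ implies $\operatorname{rk}B^x=1$. We use a residue argument, related to [F2] and [JW].

*Distinct labels at a vertex $x\le y$ are not proportional modulo $p$.* Distinct positive coroots are independent modulo $p>h$. So only two reflections $s_{\beta,n}$ and $s_{\beta,n'}$ with $n\equiv n'\pmod p$ could violate this. By (1.1), $|\langle z(\tau),\beta^\vee\rangle|<h-1$ for all $z\le y$. The values for $z=s_{\beta,n}x$ and $z=s_{\beta,n'}x$ differ by $2(n-n')$. So $|n-n'|<p$, and $n=n'$.

Now argue by descending induction on $x$, the case $x=y$ being clear. Let $x<y$ with $h_{x,y}(1)=1$. The Carrell–Peterson criterion [Ca] says that $h_{z,y}(1)=1$ for $x\le z\le y$, and that exactly $|y|-|x|$ reflections $t$ satisfy $x<tx\le y$. Call these reflections *upward*.

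By induction, for $x<z\le y$ the stalk $B^z$ has rank one, so it is generated by the function $1$. Put $g_z=\langle1,1\rangle_z$, which has degree $-|y|$, and put $C=C_x(B)$. If $\mathbf b$ is the coordinate vector of $1\in B^x$, then

$$g_x=\frac{c}{\pi_x\det C},\qquad c=\mathbf b^{T}\operatorname{adj}(C)\,\mathbf b\in S.\tag{5.1}$$

*The degree of $\det C$ is $|y|-|x|$.* Over $\mathbb Q_p$, the bimodule $B$ is an orthogonal sum $B_0\oplus B'$, where $B_0$ is the characteristic zero $B(y)$. By (S3), $B'$ has zero stalk at every $z>x$. So $C_x(B')$ is invertible by Lemma 8. The matrix $C_x(B_0)$ is the $1\times1$ matrix $1/(\pi_xg_x)$, which has the stated degree. By (5.1), it follows that $c\in\mathbb Z_p$.

*Residues.* Let $t$ be upward. By Lemma 8, $1/(\pi_{tx}g_{tx})\in S$, and $a_t$ divides $\pi_{tx}$. So $g_{tx}=1/(a_tf)$ with $f\in S$.

Two elements $z,z'$ act in the same way on $S$ modulo $a_t$ only if $z'\in\{z,tz\}$. By the Chinese remainder theorem for the right $S$-action, the projection onto the components $x$ and $tx$ preserves the localisation of $BS(\mathbf s)$ at $(a_t)$. Therefore $g_x+g_{tx}$ has no pole along $a_t$.

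So $g_x$ has a pole along $a_t$, and $a_t$ divides $\det C$. Comparing degrees gives $\det C=c_0\prod_{t\text{ upward}}a_t$. Here $c_0\in\mathbb Z_p^\times$, by the last assertion of Lemma 8.

Fix one upward $t$ and write $g_x=c/(a_tf')$. Then $f'$ is a unit times the product of the other labels at $x$, so it does not lie in the prime ideal $(p,a_t)$. The absence of a pole in $g_x+g_{tx}$ implies that $a_t$ divides $cf+f'$. Hence $c$ is a unit.

But $C\equiv0\pmod{\mathfrak m}$ by Lemma 8, since $x\ne y$. If $C$ had size at least $2$, then $\operatorname{adj}C$ would vanish modulo $\mathfrak m$, and so would $c$. Thus $C$ has size $1$. ∎

### Proof of (3)

Let $p>(r!)^2D^{2mr}$. Take for $\mathbf s$ a reduced word of $y$ that is a subword of the chosen word for $\hat w_0$. This does not increase $m$, $r$ or $D$.

We show that, for every $x$, the matrix $C=C_x(BS(\mathbf s))$ has the same rank modulo $\mathfrak m$ over $\mathbb Z_p$ as over $\mathbb Q_p$. By Lemma 8, $BS(\mathbf s)$ then has the same number of indecomposable summands over both rings. So $B(y)$ stays indecomposable over $\mathbb Q_p$, and (3) follows from (S3) and (4.4).

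Let $r_x\le r$ be the size of $C$. By Nakayama's lemma, some $r_x$ of the $f_J$ restrict to a basis of the stalk over $\mathbb Z_p$. In this basis

$$G=F\operatorname{diag}\big(1/\varepsilon(\mathbf e)\big)F^T,\qquad F=(f_J(\mathbf e)),$$

where $\mathbf e$ runs over the $r_x$ subexpressions with product $x$.

The minors of $C$ are homogeneous. So it suffices to show that any minor which is a nonzero constant $c\in\mathbb Z_p$ is a unit. Let such a minor have size $r_x-j$. Jacobi's identity for complementary minors gives

$$c=\pm\,\pi_x^{\,j-r_x}\,G'/\det G,$$

where $G'$ is a minor of $G$ of size $j$.

As in [F3], evaluate by the height map, which sends each simple affine root to $1$. Labels go to nonzero integers of absolute value at most $D<p$. So $\pi_x$, the $\varepsilon(\mathbf e)$ and, by Lemma 8, $\det G$ all go to units of $\mathbb Z_p$. Hence $c$ is a unit times the value of $G'\prod_{\mathbf e}\varepsilon(\mathbf e)$.

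By the Cauchy–Binet formula, this value is an integer of absolute value at most

$$\binom{r_x}{j}\,\big(j!\,D^{mj}\big)^2\,D^{m(r_x-j)}\ \le\ (r!)^2D^{2mr}\ <\ p.$$

It is nonzero, so it is prime to $p$, and $c$ is a unit. ∎

### Comparison with Fiebig's bound

For the chosen word of $\hat w_0$, write $\underline H_{s_1}\cdots\underline H_{s_m}=\sum_xA_x(v)H_x$ in the Hecke algebra. Fiebig's integer $d$ is $\max_xA_x'(1)$.

In the Kazhdan–Lusztig basis, this product has coefficients $n_z(v)=n_z(v^{-1})$, with $n_z(1)\ge0$ and $n_{\hat w_0}=1$. So $n_z'(1)=0$, and

$$d\ \ge\ A_1'(1)=\sum_zn_z(1)\,h'_{1,z}(1)\ \ge\ h'_{1,\hat w_0}(1)\ \ge\ m.$$

Here we used that the $h_{1,z}$ have nonnegative coefficients and that $v^m$ occurs in $h_{1,\hat w_0}$. Therefore $(r!)^2D^{2mr}\le r!\,(r!\,(r-1)!\,D^{m+2d})^r$ for every reduced word. In particular, $(*)$ holds in the modular case whenever $p>U(\hat w_0)$.
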